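# Filling dependence of the transition temperature of the gauged CP¹ model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the finite-temperature phase structure of the gauged CP¹ model, the classical model of hard-core lattice bosons with hopping $t$ and flux $f$ per plaquette, depends on the filling $\rho$. For $f=1/2$ we prove chiral long-range order at every filling, and we find

$$k_BT_c=\Big(\frac{\pi}{\sqrt2}+o(1)\Big)\frac{t\rho}{\ln(1/\rho)}\qquad(\rho\to0).$$

For every flux we bound all ordering temperatures in terms of the edge of the Hofstadter spectrum. The bound is of order $t\rho/\ln(1/\rho)$ for rational $f$ and $t\rho^{3/2-\epsilon}$ for almost every $f$. Thus the chiral order of the fully frustrated XY model survives at all fillings, but its temperature scale $J=t\rho(1-\rho)$ fails in the dilute limit at every flux.

## I. Introduction

Optical lattices with a synthetic magnetic field [1] give experimental access to bosons in a Hofstadter band [2]. Mean-field treatments of these systems lead to vortex lattices and frustrated spin models [3,4]. The best studied example is the frustrated XY model (FXYM). At $f=1/2$ it has a chiral transition in addition to a Berezinskii-Kosterlitz-Thouless (BKT) transition [5].

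Nakano, Kasamatsu and Matsui [6] included density fluctuations through the gauged CP¹ model. They simulated $f=0,\,1/2,\,2/5$ at two chemical potentials and found transitions like those of the FXYM with $J=t\rho(1-\rho)$. They concluded that the FXYM can be simulated at any filling.

Two lines of earlier work bear on this conclusion. Nussinov [7] used reflection positivity to establish chiral order in the $f=1/2$ FXYM, where the density is frozen. Without a magnetic field, the transition temperature of a dilute two-dimensional Bose gas is known to be logarithmically suppressed, from nonrigorous theory [8] and classical-field simulations [9]. Seiringer and Ueltschi [10] proved the corresponding upper bound, using a positive path measure that is unavailable in a magnetic field.

In this paper we prove an upper bound for every flux, and a matching lower bound at $f=1/2$. The upper bound follows the two-step plan of Ref. [10], decay beyond the band edge followed by a density estimate, with different proofs of both steps. The lower bound applies chessboard estimates [11] on the scale of the healing length, as has been done for $\phi^4$ theories [12].

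Section II defines the model and states the results. Section III treats the ground state, Sec. IV contains the finite-temperature proofs, and Sec. V gives a summary. Two estimates are proved in the appendices.

## II. Model

### A. Hamiltonian

Each site of $\mathbb Z^2$ carries a unit vector $\vec s_i$ with the uniform a priori measure. Put $\phi_i=(s_i^x+is_i^y)/2$ and $\rho_i=(1-s_i^z)/2$. Then $|\phi_i|^2=\rho_i(1-\rho_i)$, and the measure is $d\rho_i\,d\theta_i/2\pi$ with $\theta_i=\arg\phi_i$. In units $t=k_B=1$, the model of Ref. [6] is

$$H=-\tfrac12\langle\phi,K\phi\rangle+h\sum_i\rho_i,\qquad h=-\mu. \tag{1}$$

Here $K_{ij}=e^{iA_{ij}}$ for nearest neighbors, with flux $2\pi f$ per plaquette. The map $\rho_i\to1-\rho_i$ reverses $h$, so results for $\rho\to0$ also apply to $1-\rho\to0$. We write $\beta=1/T$, and $C,c$ denote positive constants.

The spectrum of $K$ is symmetric about zero. Let

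$$\lambda=\|K\|,\qquad G_f(s)=\big[(\lambda+s-K)^{-1}\big]_{00}.$$

For $f=p/q$ in lowest terms, Chambers' relation [13] states that, with a suitable origin of momentum, the $q\times q$ Bloch matrix satisfies

$$\det[E-K(k)]=\mathcal P(E)-2\cos qk_1-2\cos qk_2, \tag{2}$$

where $\mathcal P$ is a monic polynomial independent of $k$.

### B. Transition temperatures

A Gibbs state *has filling $\rho$* if $\langle\rho_i\rangle=\rho$ at every site. A point $(T,\mu)$ is *disordered* if its Gibbs state is unique and connected correlations of local Lipschitz observables decay exponentially.

Let $T_0(\rho,f)$ be the supremum of the temperatures at which some state of filling $\rho$ belongs to a point that is not disordered. It bounds $T_{\rm BKT}$ and every symmetry-breaking temperature from above.

For $f=1/2$ we take $K_{ij}=1$ on horizontal bonds and $K_{ij}=(-1)^{i_x}$ on vertical bonds. Define $\chi_i=e^{i\vartheta_i}$, where $\vartheta_i=(-1)^{i_y}\pi/8$ for even $i_x$ and $\vartheta_i=(-1)^{i_y}3\pi/8$ for odd $i_x$. For a plaquette $P$ put

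$$j_P(\phi)=\tfrac12\sum_{\langle ik\rangle\subset P}\sin(\vartheta_k-\vartheta_i)\,{\rm Im}(\bar\phi_i\phi_k).$$

Up to normalization, this is the staggered circulation of the particle current. It is odd under $\phi\to\bar\phi$, and $j_P(\chi)=1$.

A point is *chiral* if, on even $L\times L$ tori,

$$\limsup_{L\to\infty}\Big\langle\Big|L^{-2}\sum_Pj_P\Big|\Big\rangle>0 .$$

By Griffiths' argument [14], it then has two Gibbs states with opposite nonzero staggered currents. We define $T_c(\rho)$ like $T_0$, with "chiral" in place of "not disordered". Thus $T_c\le T_0$.

### C. Comparison with the FXYM

The identification $J=\rho(1-\rho)$ suggests transition temperatures linear in $\rho$ at low filling. The following theorems correct this.

**Theorem 1 (every flux).**

(a) If $|\mu|>\lambda/2$, the model is disordered at every temperature.

(b) For $0<\rho<1/2$,

$$T_0(\rho,f)\le\frac{\rho}{2(1-2\rho)^2\,G_f(24\rho)}. \tag{3}$$

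(c) For $f=p/q$ and $\rho\to0$,

$$T_0\le(\kappa_f+o(1))\frac{\rho}{\ln(1/\rho)},\qquad \kappa_f=\frac{2\pi q}{\mathcal P'(\lambda)} .$$

(d) There is an absolute constant $C$ such that, if $q$ is the denominator of a continued-fraction convergent of $f$ and $48q^2\rho\le1$, then

$$T_0\le\frac{C\rho}{q\ln[1/(24q^2\rho)]}. \tag{4}$$

Hence $T_0=o(\rho/\ln(1/\rho))$ for every irrational $f$. For almost every $f$, $T_0=O(\rho^{3/2-\epsilon})$ for all $\epsilon>0$. For badly approximable $f$, $T_0=O(\rho^{3/2})$.

**Theorem 2 ($f=1/2$).** Put $\rho_*(T)=(\sqrt2/\pi)\,T\ln(1/T)$. For each $\epsilon>0$, the following hold for all sufficiently small $T$.

(a) The model is chiral whenever $|\mu|\le\sqrt2-(4\sqrt2+\epsilon)\rho_*$.

(b) A Gibbs state of filling $\rho$ belongs to a chiral point if $\min(\rho,1-\rho)\ge(1+\epsilon)\rho_*$. It belongs to a disordered point if $\min(\rho,1-\rho)\le(1-\epsilon)\rho_*$.

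Consequently, both $T_c$ and $T_0$ equal $(\pi/\sqrt2+o(1))\rho/\ln(1/\rho)$ as $\rho\to0$. Moreover,

$$\frac{cJ}{\ln(1/J)}\le T_c(\rho)\le\frac{CJ}{\ln(1/J)}\qquad\text{for all }0<\rho<1. \tag{5}$$

## III. Ground state

Let $f=1/2$, so that $\lambda=2\sqrt2$, and let $0\le h<\sqrt2$. With $\delta=\sqrt2-h$ and $D=\sqrt2-K/2$, Eq. (1) is exactly

$$H=\langle\phi,D\phi\rangle+\sum_i(\sqrt2\rho_i^2-\delta\rho_i). \tag{6}$$

The hopping matrix of a single plaquette has eigenvalues $\pm\sqrt2$. Its upper eigenspace is spanned by $\chi$ and $\bar\chi$. The averages of $\chi^2$ and $\chi^4$ over the four corners vanish.

Let $a_P\chi+b_P\bar\chi$ be the projection of a field $y$ onto this eigenspace, and let $R_P(y)$ be the squared norm of the remainder. Summing over plaquettes gives

$$\langle y,Dy\rangle=2^{-1/2}\sum_PR_P(y). \tag{7}$$

Thus $\rho_i=\rho_0:=\delta/(2\sqrt2)$, with $\phi$ proportional to $\chi$ or $\bar\chi$, minimizes $H$. We need a quantitative converse that is uniform in the length scale.

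For a square block $B$ of plaquettes, let $|y|_B^2$ be the average of $|y_i|^2$ over the corners of a plaquette and then over the plaquettes of $B$. For $r>0$, let $d_B(y)$ be the distance in this norm from $y$ to the two circles $re^{i\alpha}\chi$ and $re^{i\alpha}\bar\chi$.

**Lemma 1.** With $C$ independent of $B$ and $r$,

$$d_B(y)^2\le C\Big[\sum_{P\subset B}R_P(y)+\big||y|-r\big|_B^2\Big].$$

*Proof.* On any bond, $\chi$ and $\bar\chi$ are linearly independent. Adjacent plaquettes therefore satisfy

$$|a_P-a_{P'}|^2+|b_P-b_{P'}|^2\le C(R_P+R_{P'}).$$

Let $a,b$ be the block averages of $a_P,b_P$, and put $y'=a\chi+b\bar\chi$. The discrete Poincaré inequality is scale invariant in two dimensions, so $|y-y'|_B^2\le C\sum_PR_P$.

Assume $|a|\ge|b|$, and put $d=\big||y'|-r\big|_B$. Over the block, $|y'|^2$ has mean $|a|^2+|b|^2$ and variance $2|a|^2|b|^2$. Since $|y'|\le2|a|$, this variance is at most $16|a|^2d^2$. Hence $|b|^2\le8d^2$.

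Also $\big||y'|_B-r\big|\le d$, so $\big||a|-r\big|\le d+|b|$. The bound $d\le\big||y|-r\big|_B+|y-y'|_B$ completes the proof. ∎

## IV. Phase structures at finite $T$

### A. Beyond saturation

We prove Theorem 1(a) by a quadratic version of Dobrushin's contraction argument [15]. Given its neighbors, $\vec s_i$ has density proportional to $e^{\vec b_i\cdot\vec s_i}$, where $\vec b_i=(\beta/2)((K\phi)_i,h)$.

Consider two configurations, and denote their differences by $\Delta$. By Appendix A, their conditional laws at $i$ can be coupled so that

$$\mathbb E|\Delta\vec s_i|^2\le h^{-2}|(K\Delta\phi)_i|^2. \tag{8}$$

Put $\omega_i=e^{-\gamma|i|_1}$. Then $\|\omega K\omega^{-1}\|\le\lambda+4(e^\gamma-1)$. Since $|h|>\lambda/2$, we can choose $\gamma>0$ with

$$\alpha:=\frac{\lambda+4(e^\gamma-1)}{2|h|}<1 .$$

Take any coupling of two Gibbs measures in a box with different boundary conditions. Let $S_e$, $S_o$ and $S_\partial$ be the sums of $\omega_i^2\,\mathbb E|\Delta\vec s_i|^2$ over even, odd and boundary sites.

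Resample all even sites using Eq. (8). This preserves both marginals. Since $|\Delta\phi_i|\le|\Delta\vec s_i|/2$, it gives $S_e\le\alpha^2(S_o+S_\partial)$. Alternating the two sublattices yields

$$\limsup\,(S_e+S_o)\le\frac{2\alpha^2}{1-\alpha^2}S_\partial .$$

For a box of radius $n$, $S_\partial\le Cne^{-2\gamma n}$. The boundary thus has exponentially small influence on local Lipschitz observables, which gives uniqueness and exponential decay. ∎

### B. Density fluctuation and the band edge

Consider a state of filling $\rho<1/2$ at a point that is not disordered, so that $|h|\le\lambda/2$. We use the classical Bogoliubov inequality [16].

Write $u_i=2\phi_i$ and $z_i=s_i^z$. For finitely supported complex $v$, let $X_v$ generate the rotations

$$X_vu_i=v_iz_i,\qquad X_vz_i=-{\rm Re}(\bar v_iu_i).$$

They preserve the a priori measure, so $\langle X_vF\rangle=\beta\langle F\,X_vH\rangle$ for smooth local $F$. Differentiation gives

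$$(X_v^2+X_{iv}^2)H=-\tfrac12\langle vz,K\,vz\rangle+\tfrac14\sum_i|v_i|^2{\rm Re}[\bar u_i(Ku)_i]+h\sum_i|v_i|^2z_i .$$

We have $0\le\langle1-z_iz_k\rangle\le4\rho$ and $|\langle\bar u_iu_k\rangle|\le4\rho$. Therefore

$$\big\langle(X_v^2+X_{iv}^2)H\big\rangle\le\tfrac12\langle v,(\lambda+24\rho-K)v\rangle .$$

Next, integration by parts gives

$$2(1-2\rho)\,{\rm Re}\,v_0=\beta\big\langle {\rm Re}\,u_0\,X_vH+{\rm Im}\,u_0\,X_{iv}H\big\rangle,$$

as well as $\beta\langle(X_vH)^2\rangle=\langle X_v^2H\rangle$. The Cauchy-Schwarz inequality now yields

$$4(1-2\rho)^2({\rm Re}\,v_0)^2\le2\beta\rho\,\langle v,(\lambda+24\rho-K)v\rangle .$$

Letting $v$ approach the zeroth column of $(\lambda+24\rho-K)^{-1}$ proves Eq. (3).

For $f=p/q$, take the logarithmic derivative of Eq. (2) and integrate over $k$:

$$G_f(s)=\frac{\mathcal P'(\lambda+s)}{q}\,G_0\big(\mathcal P(\lambda+s)-4\big)=\frac{\mathcal P'(\lambda)}{4\pi q}\ln\frac1s+O(1). \tag{9}$$

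Here $\mathcal P(\lambda)=4$. Also $\mathcal P'(\lambda)>0$, because all roots of $\mathcal P+4$ are real and smaller than $\lambda$. This proves Theorem 1(c).

Appendix B shows that $G_f(s)\ge cq\ln[1/(q^2s)]$ for $s<q^{-2}$, which gives Eq. (4). Fixing an arbitrarily large $q$ proves the statement for all irrational $f$.

For the two power laws, take the largest $q$ allowed in Eq. (4). Consecutive denominators satisfy $q_{n+1}\le q_n^{1+\epsilon}$ eventually for almost every $f$, and $q_{n+1}\le Cq_n$ for badly approximable $f$. This completes the proof of Theorem 1. ∎

### C. The case $f=1/2$

By symmetry we take $h\ge0$. From now on, constants may depend on $\epsilon$.

#### 1. Good and bad blocks

Fix an even integer $\ell$ and a level $n>0$, and let $L$ be a multiple of $4\ell$. A *cell* is an $\ell\times\ell$ square with corners in $\ell\mathbb Z^2$. A *block* is a square of four cells.

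Let $I_c(\phi)$ be the average of $j_P(\phi)$ over the cell $c$. A block is *good* if its four values $I_c$ are all at least $n/2$ or all at most $-n/2$. Otherwise it is *bad*.

Reflections in lines of sites preserve $K$ and $\vartheta$. Hence the torus measure is reflection positive, and badness is a reflection-invariant event. The blocks fall into four tilings of the torus, related by translation symmetries.

The chessboard estimate [11] states that any $m$ blocks of one tiling are all bad with probability at most $\zeta^m$, where

$$\zeta={\rm Prob}(\text{all blocks of the tiling are bad})^{4\ell^2/L^2}.$$

We will choose $\ell$ and $n$ so that, throughout the range of Theorem 2(a),

$$\zeta\text{ is as small as we wish, and }\langle I_c^2\rangle\le Cn^2. \tag{10}$$

#### 2. Near saturation

Suppose that $T\le1/e$ and $\delta\ge(4\sqrt2+\epsilon)\rho_*$. Below, $o(1)$ refers to $L\to\infty$ followed by $\delta\to0$, uniformly in such $T$. In this limit $\delta/T\to\infty$. Define

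$$y=\frac{\phi}{\sqrt\delta},\qquad \hat\beta=\beta\delta^2,\qquad \hat D=\frac D\delta,\qquad\sigma=\frac{\rho_*}{\delta},$$

$$r^2=\frac{1-4\sqrt2\sigma}{2\sqrt2},\qquad e_\sigma=2\sqrt2\sigma^2-2\sigma-\sqrt2r^4 .$$

Then $c\le r^2\le1/(2\sqrt2)$ and $e_\sigma\le0$. Choose $\delta^{-1/2}\le\ell\le2\delta^{-1/2}$ and $n=\delta r^2$.

The reference measure is the Gaussian with weight $e^{-\beta\langle\phi,(D+\delta)\phi\rangle}\prod_i d^2\phi_i/\pi$ and partition function $Z_0$. By Eq. (9), $G_{1/2}(s)=(\sqrt2\pi)^{-1}\ln(1/s)+O(1)$. The reference variance of $y_i$ is therefore

$$(2T/\delta)\,G_{1/2}(2\delta)=\sigma+o(1). \tag{11}$$

The eigenvalues of $D$ are $\sqrt2\pm(\cos^2k_1+\cos^2k_2)^{1/2}$. For fixed $M\ge1$, split $y=\psi+\eta$ into its independent components with $\hat D\le M$ and $\hat D>M$. The first subspace has dimension at most $CM\delta L^2$. Thus $\psi_i$ has variance $O(MT/\delta)=o(1)$, and $\eta_i$ has variance $\sigma+o(1)$.

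We use two standard inequalities [17]. For a Gaussian vector with covariance at most $v$,

$${\rm Var}\,F\le v\,\mathbb E|\nabla F|^2,\qquad \mathbb Ee^{F}\le e^{\mathbb EF+v\,{\rm Lip}(F)^2/2}. \tag{12}$$

**A penalty for bad blocks.** Let $\mathcal G_B$ be the set of fields with $|y|_B\le2$ whose four values $I_c(y)$ are all within $r^2/4$ of $r^2$, or all within $r^2/4$ of $-r^2$. Put

$$g_B(y)=\min\{1,\ C_1\,{\rm dist}_B(y,\mathcal G_B)\}.$$

Since $|I_c(y)-I_c(y')|\le C|y-y'|_B(|y|_B+|y'|_B)$, a sufficiently large $C_1$ ensures that $g_B=1$ on bad blocks.

Suppose that $d_B(\psi)\le cr$ with $c$ small. Then $|\psi|_B\le1$, and the four values $I_c(\psi)$ are within $r^2/8$ of a common value $\pm r^2$. Because $D$ is real, the law of $\eta$ is invariant under conjugation. Hence

$$\mathbb E_\eta I_c(\psi+\eta)=I_c(\psi),\qquad \mathbb E_\eta|\psi+\eta|_B^2\le2 .$$

By Eq. (12), both quadratic forms have variance at most $C/(\hat\beta\ell^2)=o(1)$. So $\psi+\eta\in\mathcal G_B$ with probability $1-o(1)$. It follows that, for every $\psi$,

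$$\mathbb E_\eta g_B(\psi+\eta)\le Cd_B(\psi)^2+o(1).$$

Define $\Phi=c_1\ell^2\sum_Bg_B$, with the sum over one tiling. By Lemma 1 and Eq. (7), we can fix $c_1>0$ so small that

$$\mathbb E_\eta\Phi(\psi+\eta)\le\tfrac12\langle\psi,\hat D\psi\rangle+\tfrac{r^2}2\sum_i(|\psi_i|-r)^2+o(1)L^2. \tag{13}$$

The Lipschitz constant of $\Phi$ is at most $CL$ in the Euclidean norm of $y$, and at most $C\ell$ in each single $y_i$.

**Lemma 2.** The partition function $Z$ of Eq. (6) satisfies

$$\ln Z\ge\ln Z_0-\hat\beta L^2[e_\sigma+o(1)], \tag{14}$$

$$\ln\big(Z\langle e^{\hat\beta\Phi}\rangle\big)\le\ln Z_0-\hat\beta L^2[e_\sigma-o(1)]. \tag{15}$$

In addition, $\langle\rho_i^2\rangle\le C\delta^2$.

*Proof.* Relative to the reference measure, the potential at one site is

$$V=\sqrt2\rho^2-\delta\rho-\delta|\phi|^2=(\sqrt2-\delta)\rho^2-2\delta|\phi|^2 .$$

Put $w(y)=\sqrt2|y|^4-2|y|^2$. For a circular complex Gaussian $\xi$ of variance $\sigma$ and any $x\in\mathbb C$,

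$$|x|^2+\mathbb E\,w(x+\xi)=e_\sigma+\sqrt2(|x|^2-r^2)^2. \tag{16}$$

*Step 1: lower bound.* Keep only the branch $\rho<1/2$, on which $d\rho\,d\theta/2\pi\ge d^2\phi/\pi$. Substitute $\phi_i\to\Theta(\phi_i)$, where $\Theta$ is a radial diffeomorphism from $\mathbb C$ onto $\{|\phi|<2/5\}$. Choose it equal to the identity for $|\phi|\le1/4$, with $|\Theta(\phi)|\le|\phi|$ and with logarithmic Jacobian $O(1+|\phi|)$.

Apply Jensen's inequality with the reference Gaussian shifted by $\sqrt\delta\,r\chi$. Since $D\chi=0$, the shift costs $\hat\beta r^2L^2$.

The variance of $\phi_i$ is at most $C\rho_*$, so $|\phi_i|>1/4$ has probability at most $e^{-c/\rho_*}$. By Cauchy-Schwarz, all corrections per site due to $\Theta$ are smaller than any power of $T$. They are $o(\hat\beta)$, because $\hat\beta\ge T$.

For $|\phi|\le1/4$ we have $V=\delta^2w(y)+O(\delta|\phi|^4+|\phi|^6)$. Equations (11) and (16), with $|x|=r$, now give Eq. (14).

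*Step 2: from the sphere to the plane.* Fix $R\ge2$ and let $w_R(y)=w(\min\{|y|,R\})$, which is bounded and Lipschitz. We claim that, if $\ln F$ is $10\beta$-Lipschitz on the unit disc, then

$$\int Fe^{-\beta V}\frac{d\rho\,d\theta}{2\pi}\le e^{o(1)\hat\beta}\int_{|\phi|\le1}Fe^{-\hat\beta w_R(y)}\frac{d^2\phi}{\pi}. \tag{17}$$

For $\rho\le1/4$, the Jacobian is $(1-2\rho)^{-1}\le e^{4\rho}$, and

$$V-4T\rho\ge(\sqrt2-\delta-4T)|\phi|^4-(2\delta+4T)|\phi|^2\ge\delta^2[w_R(y)-o(1)].$$

For $\rho>1/4$ we have $V\ge1/20$, so this region contributes at most $e^{-\beta/20}\max_{|\phi|\le1/2}F$. On a disc of radius $1/400$ around the maximizer, $F$ is at least $e^{-\beta/40}$ times that maximum. The contribution is thus at most $Ce^{-\beta/50}$ times the integral on the right of Eq. (17). Since $e^{-\beta/50}=o(\hat\beta)$, the claim follows.

For small $\delta$, the function $\exp[-\beta\langle\phi,(D+\delta)\phi\rangle+\hat\beta\Phi]$ satisfies the hypothesis on $F$ in each variable. Integrating out other variables preserves this property. We apply Eq. (17) site by site and then extend the integrals to $\mathbb C$:

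$$Z\langle e^{\hat\beta\Phi}\rangle\le e^{o(1)\hat\beta L^2}Z_0\,\mathbb E_\psi\mathbb E_\eta\,e^{\hat\beta W},\qquad W=\Phi(y)-\sum_iw_R(y_i). \tag{18}$$

*Step 3: the high modes.* The function $W$ is $C_RL$-Lipschitz, and $\eta$ has covariance at most $(\hat\beta M)^{-1}$. By Eq. (12),

$$\mathbb E_\eta e^{\hat\beta W}\le\exp\big[\hat\beta\,\mathbb E_\eta W+\hat\beta L^2C_R^2/M\big].$$

Uniformly in $x\in\mathbb C$,

$$(1-R^{-1})|x|^2+\mathbb E\,w_R(x+\eta_i)\ge e_\sigma+\tfrac{r^2}2(|x|-r)^2-\varepsilon_R-o(1),$$

where $\varepsilon_R\to0$ as $R\to\infty$. For $|x|\le2$, this follows from Eq. (16) and the Gaussian tail bound. For $|x|>2$, the left side is at least $|x|^2/2-1\ge|x|^2/4$, which suffices.

Combining this inequality with Eq. (13) gives

$$\mathbb E_\eta W\le(1-R^{-1})\langle\psi,(\hat D+1)\psi\rangle-L^2[e_\sigma-\varepsilon_R-o(1)].$$

*Step 4: the low modes.* The remaining integral is Gaussian, and each complex mode contributes a factor $R$:

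$$\mathbb E_\psi\,e^{\hat\beta(1-R^{-1})\langle\psi,(\hat D+1)\psi\rangle}\le R^{CM\delta L^2}=e^{o(1)\hat\beta L^2}.$$

The last equality holds because $\delta/\hat\beta=T/\delta\to0$. Taking $M\to\infty$ and then $R\to\infty$ proves Eq. (15).

*Step 5: the moment bound.* Step 2 remains valid with $\Phi=0$, with $V$ replaced by $V-\rho^2/2$, and with $w_R$ replaced by the constant $-2$. Hence

$$Z\big\langle e^{\beta\sum_i\rho_i^2/2}\big\rangle\le Z_0e^{3\hat\beta L^2}.$$

Equation (14) and Jensen's inequality give $\langle\rho_i^2\rangle\le8\delta^2$. ∎

Lemma 2 implies $\langle e^{\hat\beta\Phi}\rangle\le e^{o(1)\hat\beta L^2}$. If every block of the tiling is bad, then $\Phi=c_1L^2/4$. Markov's inequality therefore gives

$$\zeta\le e^{-c_1\hat\beta\ell^2/2}\le e^{-c_1\delta/2T}.$$

Also $|j_P|\le C\sum_{i\in P}\rho_i$, so $\langle I_c^2\rangle\le C\delta^2\le Cn^2$. This proves Eq. (10) for $\delta\le\delta_0$, where $\delta_0$ is sufficiently small.

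#### 3. Away from saturation

For $\delta_0\le\delta\le\sqrt2$, take $\ell=2$ and $n=\rho_0(1-\rho_0)$. Then

$$H-H_{\min}=\langle\phi,D\phi\rangle+\sqrt2\sum_i(\rho_i-\rho_0)^2,\qquad \big||\phi_i|-\sqrt n\big|\le\frac{|\rho_i-\rho_0|}{\sqrt n}.$$

Apply Lemma 1 with $r=\sqrt n$. A bad block has $d_B(\phi)\ge c\sqrt n$, so each bad block of a tiling costs energy at least $c(\delta_0)>0$.

Restricting every spin to within distance $T$ of a fixed ground state gives $Z\ge(cT^2)^{L^2}e^{-\beta H_{\min}}$. Hence $\zeta\le CT^{-32}e^{-c(\delta_0)/T}$. Since $I_c$ is bounded, Eq. (10) holds for small $T$ in this range too.

#### 4. Long-range order

Call two blocks neighbors if they share two cells. Neighboring good blocks have the same sign.

Any $m$ distinct blocks include at least $m/4$ from one tiling, so they are all bad with probability at most $\zeta^{m/4}$. If two blocks are not joined by a chain of good neighbors, there is a chain of bad blocks, with diagonal steps allowed, that contains or surrounds one of them or winds around the torus. The Peierls sum bounds the probability of this event by

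$$p=C\sum_{m\ge1}m\,(C\zeta^{1/4})^m+(L/\ell)^2(C\zeta^{1/4})^{L/\ell}.$$

This is arbitrarily small for small $\zeta$ and large $L$.

Apply this to the blocks with lower left cells $c$ and $c'$. Equation (10) gives

$$\langle I_c\,{\rm sgn}\,I_{c'}\rangle\ge\frac n2(1-p)-Cn\sqrt p\ge\frac n4 .$$

Averaging over $c$ and $c'$ yields $\langle|L^{-2}\sum_Pj_P|\rangle\ge n/4$. This proves Theorem 2(a).

#### 5. From chemical potential to filling

The pressure $\Pi(\delta)=\lim TL^{-2}\ln Z$ is convex, and the filling of a Gibbs state lies between its one-sided derivatives. Let $\Pi_0$ be the pressure of the reference Gaussian.

Since $\Phi\ge0$, Lemma 2 determines $\Pi$ for $(4\sqrt2+\epsilon)\rho_*\le\delta\le C\rho_*$:

$$\Pi(\delta)=\Pi_0(\delta)+2\delta\rho_*-2\sqrt2\rho_*^2+\frac{(\delta-4\sqrt2\rho_*)^2}{4\sqrt2}+o(\rho_*^2).$$

In this range, $\Pi_0'(\delta)=-2TG_{1/2}(2\delta)=-\rho_*(1+o(1))$.

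Put $\delta_k=(4\sqrt2+k\epsilon)\rho_*$. Every state with $\delta\le\delta_1$ has filling at most

$$\frac{\Pi(\delta_2)-\Pi(\delta_1)}{\delta_2-\delta_1}=\Big[1+\frac{3\epsilon}{4\sqrt2}+o(1)\Big]\rho_*<(1+\epsilon)\rho_* .$$

Thus a filling of at least $(1+\epsilon)\rho_*$ forces $\delta>\delta_1$, and part (a) applies. The disordered half of Theorem 2(b) follows from Theorem 1(c), since $\kappa_{1/2}=\pi/\sqrt2$.

At each $T$, every filling in $(0,1)$ is attained by some Gibbs state, allowing mixtures. Inverting $\rho=\rho_*(T)$ therefore gives the asymptotics of $T_c$ and $T_0$. Equation (5) follows from these asymptotics, part (b), and high-temperature uniqueness [15], which is uniform in $h$. ∎

## V. Conclusion and discussion

Table I summarizes the results at low filling.

**Table I.** Ordering temperatures as $\rho\to0$, in units of $t/k_B$. Here $\mathcal L=\ln(1/\rho)$, and the first four rows hold to leading order.

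| $f$ | $\mathcal P(E)$ | $\lambda$ | Result |
|---|---|---|---|
| $1/2$ | $E^2-4$ | $2\sqrt2$ | $T_c\simeq T_0\simeq\pi\rho/(\sqrt2\,\mathcal L)$ |
| $0$ | $E$ | $4$ | $T_0\le2\pi\rho/\mathcal L$ |
| $1/3$ | $E^3-6E$ | $1+\sqrt3$ | $T_0\le\pi\rho/[(1+\sqrt3)\mathcal L]$ |
| $2/5$ | $E^5-10E^3+\frac{35+5\sqrt5}2E$ | $\frac{3+\sqrt5}2$ | $T_0\le\pi\rho/[(3+\sqrt5)\mathcal L]$ |
| almost every $f$ | | | $T_0=O(\rho^{3/2-\epsilon})$ |

At $f=1/2$, the chiral order that Ref. [6] observed at two fillings exists at all fillings. That work also found a small decrease of $T_c/J$ away from half-filling. We have shown that $T_c/J$ in fact tends to zero, and have found the exact rate. At a typical irrational flux, every ordering temperature divided by $J$ vanishes at least as a power of the filling.

We have not proved a lower bound on $T_{\rm BKT}$, nor that the bounds are attained for $f\ne1/2$. All statements concern the classical model (1). For $k_BT\ll t$, that model is not a controlled approximation to quantum hard-core bosons.

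## Appendix A: Coupling a spin in two fields

Let $\nu_b$ be the law on the sphere with density proportional to $e^{\vec b\cdot\vec s}$. Suppose that the segment from $\vec b$ to $\vec b'$ stays at distance at least $k_0$ from the origin. We show that $\nu_b$ and $\nu_{b'}$ have a coupling with

$$\mathbb E|\vec s-\vec s\,'|^2\le|\vec b-\vec b'|^2/k_0^2 .$$

Equation (8) is the case $k_0=\beta|h|/2$.

Move $\vec b$ along the segment, and write $k=|\vec b|$. Transport $\vec s$ by the sum of two velocity fields. The first is the rigid rotation that carries the direction of $\vec b$. Its speed is at most $|\dot b_\perp|/k$.

The second moves $\vec s$ along meridians, preserving the quantile of $x=1-\vec s\cdot\vec b/k$. The distribution function of $x$ is $(1-e^{-kx})/(1-e^{-2k})$ on $[0,2]$. Therefore

$$\frac{dx}{dk}=-\frac{m(x)}k,\qquad m(x)=x-2\,\frac{e^{kx}-1}{e^{2k}-1}.$$

Convexity gives $0\le m(x)\le x$. The mean squared meridional speed is $(\dot k/k)^2$ times

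$$\mathbb E\frac{m^2}{x(2-x)}\le\mathbb E\frac m{2-x}=-1+\frac{\tau}{2\cosh\tau-2}\int_0^\tau\frac{e^v-1}v\,dv,\qquad\tau=2k .$$

Comparing power series,

$$\tau\int_0^\tau\frac{e^v-1}v\,dv\le2(e^\tau-1-\tau)\le2(2\cosh\tau-2).$$

So the expectation is at most one.

The scalar product of the two velocity fields has zero azimuthal average. The total root-mean-square speed is thus at most $|\dot{\vec b}|/k$. Integrating along the segment proves the claim.

## Appendix B: The edge of the Hofstadter spectrum

Let $Q_\varepsilon$ be the spectral projection of $K$ onto $[\lambda-\varepsilon,\lambda]$. Let $\mathbf e_0$ be the unit vector at the origin, and put $N(\varepsilon)=\|Q_\varepsilon\mathbf e_0\|^2$. We prove that every convergent denominator $q$ of $f$ satisfies

$$N(\varepsilon)\ge cq\varepsilon\qquad(0<\varepsilon\le q^{-2}), \tag{B1}$$

with an absolute constant $c$. The estimate used in Sec. IV B then follows:

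$$G_f(s)=\int_0^\infty\frac{N(\varepsilon)\,d\varepsilon}{(\varepsilon+s)^2}\ge\frac{cq}4\ln\frac1{q^2s}.$$

**A localized state.** Put $\ell=\lceil(40/\varepsilon)^{1/2}\rceil$, so that $\ell\ge q$. Let $g$ be the normalized Dirichlet ground state of an $\ell\times\ell$ box, with translates $g_a$. For every $\psi$,

$$\sum_a\langle g_a\psi,Kg_a\psi\rangle=\cos\frac\pi{\ell+1}\,\langle\psi,K\psi\rangle,\qquad\sum_a\|g_a\psi\|^2=\|\psi\|^2 .$$

Hence some unit vector $\xi$ supported in such a box has $\langle\xi,(\lambda-K)\xi\rangle\le20/\ell^2\le\varepsilon/2$. In particular, $\|Q_\varepsilon\xi\|^2\ge1/2$.

**Its magnetic translates.** Let $U_1,U_2$ be the elementary magnetic translations. They commute with $K$, and $U_2$ rotates the spectrum of $U_1$ by $\pm f$ in $\mathbb R/\mathbb Z$. Let $E_\theta$ be the spectral projection of $U_1$ onto $[\theta,\theta+1/(2q))$.

We use the window argument of the large sieve [18]. For $0\le a<q$, the $a$th Fourier coefficient of $\theta\mapsto\langle v,E_\theta\xi\rangle$ has modulus at least $|\langle v,U_1^a\xi\rangle|/(\pi q)$. Parseval's identity gives

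$$\sum_{a=0}^{q-1}|\langle v,U_1^a\xi\rangle|^2\le\pi^2q^2\int_0^1|\langle v,E_\theta\xi\rangle|^2d\theta .$$

Because $q$ is a convergent denominator, the points $bf$ with $0\le b<q$ are at least $1/(2q)$ apart modulo one. The vectors $U_2^bE_\theta\xi$ are therefore orthogonal. Using $\int\|E_\theta\xi\|^2d\theta=1/(2q)$, we obtain

$$\sum_{a,b=0}^{q-1}|\langle v,U_2^bU_1^a\xi\rangle|^2\le\frac{\pi^2q}2\|v\|^2. \tag{B2}$$

Partition all pairs $(a,b)\in\mathbb Z^2$ into $q\times q$ squares. For each square, the translates of $\xi$ are supported in a box of side $\ell+q-1$. Each site belongs to at most $(\ell/q+2)^2\le9\ell^2/q^2$ of these boxes. Applying Eq. (B2) to the restriction of $v$ to each box gives

$$\sum_{(a,b)\in\mathbb Z^2}|\langle v,U_2^bU_1^a\xi\rangle|^2\le\frac{9\pi^2\ell^2}{2q}\|v\|^2 .$$

Take $v=Q_\varepsilon\mathbf e_0$. The magnetic translates of $\mathbf e_0$ form an orthonormal basis, so the left side equals $\|Q_\varepsilon\xi\|^2\ge1/2$. Thus $N(\varepsilon)\ge q/(9\pi^2\ell^2)$, which proves Eq. (B1).
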